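# A direct construction of the model structures on cubical transition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher constructed a left determined, left proper, combinatorial model structure on cubical transition systems. He localized it at the cubification functor and identified the weak equivalences of both structures. We give a short direct proof that uses no existence theorem for model structures or their localizations. The key fact is that a map into a system satisfying the first Cattani–Sassone axiom is determined by its effect on states. This gives both factorizations by explicit formulas. We also describe all fibrations, and observe that the further localization at open maps is trivial.

## 1. Statement

### Transition systems

Fix a nonempty set $\Sigma$ of labels. A *presystem* consists of a set $S$ of states, a set $L$ of actions, a labelling $\mu:L\to\Sigma$, and a set $T$ of transitions $\alpha\xrightarrow{t}\beta$. Here $\alpha,\beta\in S$, and $t$ is a nonempty finite multiset of actions. A map is a pair of functions, on states and on actions, preserving labels and transitions. A presystem is *finite* if $S$, $L$ and $T$ are finite.

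We write multisets additively, and $r<t$ means proper inclusion. For $0<r<t$, an *$r$-cut* of $\alpha\xrightarrow{t}\beta$ is a state $\gamma$ with $\alpha\xrightarrow{r}\gamma\xrightarrow{t-r}\beta$. A *weak system* is a presystem satisfying the coherence axiom:

**(C)** If $\gamma$ is an $r$-cut and $\delta$ is an $s$-cut of the same transition, and $r<s$, then $\gamma\xrightarrow{s-r}\delta$.

These are the weak higher dimensional transition systems of [G1], with the multiset axiom built into the notation.

The cube $C_n[x_1,\dots,x_n]$ has actions $1,\dots,n$, labelled $x_1,\dots,x_n$. Its states are the subsets of $\{1,\dots,n\}$, and its transitions are $H\xrightarrow{H'\setminus H}H'$ for $H\subsetneq H'$. A weak system $X$ is *cubical* if it is the union of its subcubes, that is, if no proper weak subsystem contains the images of all maps from cubes to $X$. Cubical systems form the category $\mathbf{CTS}$. The *cubification* $\operatorname{Cub}X$ is the colimit of all cubes over $X$.

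Let ${\uparrow}x{\uparrow}$ consist of two disjoint edges carrying one and the same action, labelled $x$. Let $\mathcal S$ be the set of maps
$$p_x:C_1[x]\sqcup C_1[x]\to{\uparrow}x{\uparrow}\qquad(x\in\Sigma)$$
that identify the two actions. For a set $\mathcal P$ of cubes, a map is *$\mathcal P$-open* if it has the right lifting property (RLP) against the inclusion of the initial state into each cube of $\mathcal P$.

Two actions $u,v$ are *parallel* if $\mu u=\mu v$ and there are states $\alpha,\beta$ with both $\alpha\xrightarrow{u}\beta$ and $\alpha\xrightarrow{v}\beta$. Consider three full subcategories $\mathcal A_1\supset\mathcal A_2\supset\mathcal A_3$ of $\mathbf{CTS}$:

- $\mathcal A_1$: parallel actions are equal. This is the first Cattani–Sassone axiom, CSA1.
- $\mathcal A_2$: the labelling is injective.
- $\mathcal A_3$: the terminal objects, with one state, one action for each label, and all possible transitions.

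### Homotopical terminology

A *cofibration* is a map injective on actions. Write $\mathcal C$ for the class of cofibrations. A *localizer* is a class $\mathcal V$ of maps such that:

- $\mathcal V$ satisfies two-out-of-three;
- $\mathcal V$ contains all maps with the RLP against $\mathcal C$;
- $\mathcal C\cap\mathcal V$ is closed under pushout and transfinite composition.

A model structure with cofibrations $\mathcal C$ is *left determined* if its weak equivalences form the smallest localizer. As in [G1], the *Bousfield localization* at a class of maps between cofibrant objects has the same cofibrations and is universal for left Quillen functors sending that class to weak equivalences.

**Theorem.** *The category $\mathbf{CTS}$ is locally finitely presentable, and each $\mathcal A_k$ is reflective. Let $R_k$ be the reflector and $\mathcal W_k$ the class of maps that it inverts.*

**(a)** *For $k=1,2,3$ there is a left proper combinatorial model structure $\mathcal M_k$ on $\mathbf{CTS}$ with cofibrations $\mathcal C$ and weak equivalences $\mathcal W_k$. All objects are cofibrant. The functor $R_k$ induces an equivalence $\operatorname{Ho}\mathcal M_k\simeq\mathcal A_k$. In particular, $X$ and $Y$ are weakly equivalent if and only if $R_kX\cong R_kY$.*

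**(b)** *$\mathcal M_1$ is left determined.*

**(c)** *$\mathcal W_2$ is the smallest localizer containing $\mathcal S$. It is also the smallest localizer containing $\{f:\operatorname{Cub}f\in\mathcal W_1\}$. The structure $\mathcal M_2$ is the Bousfield localization of $\mathcal M_1$ at either class.*

**(d)** *For every $\mathcal P$, the structure $\mathcal M_3$ is the Bousfield localization of $\mathcal M_2$ at the $\mathcal P$-open maps.*

The reflectors $R_1$ and $R_2$ are the functors $\mathrm{CSA}_1$ and $\underline{\mathbf L}_{\mathcal S}$ of [G1]. The condition $R_2X\cong R_2Y$ is what [G1] calls having the same cubes after simplification of the labelling.

### Previous proofs and what is new

The theorem is due to Gaucher [G1, 6.8, 7.10, 8.6–8.11, 9.5], except that in (d) he proves that the localization exists without identifying it.

His proof applies Olschok's existence theorem [O] to an exponentiable interval. It obtains generating cofibrations by a solution-set argument, and then identifies the weak equivalences through path objects, iterated pushout-products and the theory of Bousfield localization. The erratum [G2] repairs a step about fibrant objects by appealing to [G3].

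Later work improves parts of this route. Explicit generating cofibrations appear in [G3], the fibrant objects of $\mathcal M_2$ are described in [G4], and [G5] systematizes the restriction of Olschok's construction to subcategories. All of these still rest on Olschok's theorem. Henry's general theorem on minimal model structures [He] can replace it for existence. However, Henry's proof uses the fat small object argument and weak model categories, and it leaves the weak equivalences to be computed.

**The main contribution here is a proof without this machinery.** We start from the reflectors, write down the factorizations and check the axioms. A single argument handles all three structures and gives both generating sets. Left determinedness comes from two pushouts.

Beyond elementary category theory, we use only two textbook facts.

- A locally finitely presentable category is complete, and its finite limits commute with directed colimits [AR, 1.28, 1.59].
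- A left Quillen functor preserves weak equivalences between cofibrant objects [Ho, 1.1.12].

The proof also yields two facts that, to my knowledge, are new: a description of all fibrations (Proposition 5), and the triviality of the localization in (d).

Some ingredients are known. Lemma 1 is in [G1, §3 and 6.7] and [G4, §3], and the argument for its part (a) is that of [G4]. We prove it in full. Observation $(*)$ below is implicit in the proof of [G1, 7.4]. The pullback factorization is that of Cassidy, Hébert and Kelly [CHK]; in their terminology, Lemma 4(b) says that our reflections are *simple*. The description of fibrations is in the style of Bousfield and Friedlander [BF]. Salch [Sa] studies model structures defined by reflectors when every map is a cofibration.

## 2. Cubical systems and inflations

The *closure* of a presystem is obtained by adding all transitions demanded by (C) and repeating this countably many times. It is a weak system with the same states and actions. Maps preserve cuts, so a map from a presystem to a weak system is also a map from its closure.

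Consider two further conditions.

**(I)** Every transition $\alpha\xrightarrow{t}\beta$ has an $r$-cut for each $0<r<t$.

**(U)** Every action $u$ occurs in an *edge* $\alpha\xrightarrow{u}\beta$.

Both hold for cubes, and both pass to set-theoretic images and unions.

**Lemma 1.**

(a) *Closure preserves (I), (U) and finiteness.*

(b) *A weak system is cubical if and only if it satisfies (I) and (U). In that case every state, action and transition lies in the image of a cube.*

(c) *Colimits in $\mathbf{CTS}$ are formed by taking the colimits of the states and of the actions, and then the closure of the images of the transitions. For directed colimits no closure is needed.*

(d) *Every cubical system is the directed union of its finite cubical subsystems, and $\mathbf{CTS}$ is locally finitely presentable.*

*Proof.* (a) The claim about (U) is clear. Finiteness is preserved because every added transition is shorter than an existing one.

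For (I), it suffices to treat one round of additions. Let $\gamma\xrightarrow{s-r}\delta$ arise from an $r$-cut and an $s$-cut of a transition $\tau$, and let $0<m<s-r$. Choose an $(r+m)$-cut $\varepsilon$ of $\tau$. The same round supplies $\gamma\xrightarrow{m}\varepsilon\xrightarrow{s-r-m}\delta$.

(b) A cubical system is the closure of a union of images of cubes, so it satisfies (I) and (U) by (a).

Conversely, assume (I) and (U), and take a transition $\alpha\xrightarrow{u_1+\dots+u_n}\beta$. Put $\gamma_\varnothing=\alpha$ and $\gamma_{\{1,\dots,n\}}=\beta$. For every other subset $H$, choose a $(\sum_{i\in H}u_i)$-cut $\gamma_H$. By (C), the assignments $H\mapsto\gamma_H$ and $i\mapsto u_i$ define a map from a cube, and its image contains the transition. Every action lies in a $1$-cube by (U), and every state is a $0$-cube.

(c) The stated construction has the universal property, and it is cubical by (a) and (b). In a directed colimit, the finitely many premises of an instance of (C) hold at some stage. Its conclusion therefore holds there too.

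(d) The closures of finite unions of images of cubes are finite cubical subsystems, and they exhaust the system by (b). Finite systems are finitely presentable by (c), and they form a set up to isomorphism. ∎

In particular $\mathbf{CTS}$ has limits. The functor of states preserves them, because it is represented by $C_0$.

Call a map of presystems $p:X\to Y$ an **inflation** if it is bijective on states, surjective on actions, and satisfies
$$\alpha\xrightarrow{t}\beta\ \text{ in }X\iff p\alpha\xrightarrow{pt}p\beta\ \text{ in }Y.$$
Thus $X$ is obtained from $Y$ by replacing each action by one or more interchangeable copies. Every surjection onto $L_Y$ defines an inflation of $Y$ by this rule.

**Lemma 2.**

(a) *If $p:X\to Y$ is an inflation, then each of (C), (I), (U) holds for $X$ if and only if it holds for $Y$.*

(b) *Inflations have the RLP against cofibrations. In particular, they have sections.*

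(c) *Every map $f:X\to Y$ of $\mathbf{CTS}$ factors functorially as a cofibration $X\to N(f)$ followed by an inflation $N(f)\to Y$.*

*Proof.* (a) A state $\gamma$ is an $r$-cut of $\tau$ exactly when $p\gamma$ is a $pr$-cut of $p\tau$. Moreover, every chain of multisets in $Y$ lifts to $X$, with any prescribed lift of its largest member. The three equivalences follow.

(b) Take a lifting problem for a cofibration $A\to B$. The lift on states is forced. On actions, extend the given function from $L_A\subset L_B$ by choosing preimages. Labels and transitions are then preserved automatically. A section is obtained by lifting against $\varnothing\to Y$.

(c) Let $N(f)$ be the inflation of $Y$ along $(f,\mathrm{id}):L_X\sqcup L_Y\to L_Y$. Map $X$ into it by $f$ on states and by the inclusion on actions. ∎

## 3. The reflectors

**Lemma 3.** *Each $\mathcal A_k$ is reflective, and $R_k:\mathbf{CTS}\to\mathbf{CTS}$ preserves directed colimits. For $k=1,2$, the unit $\eta_X:X\to R_kX$ is bijective on states and surjective on actions.*

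*Proof.* The functor $R_3$ is constant at the terminal object. For $k=2$, replace each action by its label:
$$R_2X=\text{the closure of }(S,\ \mu(L),\ \mu(T)).\tag{1}$$
This is cubical by Lemma 1, and it has the required universal property.

For $k=1$, let $u\ne v$ be parallel actions of $X$. Let $D$ be the inflation of $X$ in which $u$ has one extra copy $w$. Let $X[v/u]$ be the closure of the image of $D$ under $w\mapsto v$. It is cubical and has the same states and actions as $X$. Its transitions are generated by those of $X$, with any number of occurrences of $u$ replaced by $v$. Call the inclusion $X\to X[v/u]$ a **move**.

Starting from $X$, perform moves that add a transition for as long as possible, taking unions at limit ordinals. The process stops, because the states and actions never change. Call the result $X^\sharp$.

In $X^\sharp$, any occurrence of an action in a transition can be replaced by a parallel action. Hence parallelism is transitive. It is also symmetric, and it is reflexive by (U). Let $R_1X$ be the quotient of $X^\sharp$ by parallelism, with the image transitions. The replacement property says that $X^\sharp\to R_1X$ is an inflation. Thus $R_1X$ is cubical. Parallel actions of $R_1X$ lift to parallel actions of $X^\sharp$, so $R_1X\in\mathcal A_1$.

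A map into an object of $\mathcal A_1$ identifies parallel actions, so it remains a map after any move. By induction, such a map out of $X$ is a map out of $X^\sharp$, and it factors uniquely through $R_1X$.

Finally, each $\mathcal A_k$ is closed under directed colimits by Lemma 1(c). Hence $R_k$ preserves them as an endofunctor. ∎

## 4. The model structures

Fix $k$, and write $R=R_k$ and $\mathcal W=\mathcal W_k$. The class $\mathcal W$ satisfies two-out-of-three and is closed under retracts. It is closed under all pushouts, because the reflector is a left adjoint.

Every map $f:X\to Y$ factors as
$$X\xrightarrow{\ q_f\ }P_f:=RX\times_{RY}Y\xrightarrow{\ \pi_f\ }Y.$$

**Lemma 4.**

(a) *Inflations belong to $\mathcal W$.*

(b) *The map $q_f$ belongs to $\mathcal W$.*

(c) *Every lifting problem of a map of $\mathcal W$ against $\pi_f$ has a unique solution.*

*Proof.* Parts (a) and (b) are trivial for $k=3$. For $k=1,2$, we use the following observation.

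> $(*)$ Two maps from a cubical system to an object of $\mathcal A_1$ are equal if they agree on states.

Indeed, by (U), the two images of any action are parallel.

We claim that **a map $h:X\to Z$ belongs to $\mathcal W$ if it is bijective on states and $\eta_X$ factors through it.** Write $\eta_X=gh$, and extend $g$ to $\bar g:RZ\to RX$. The universal property of $\eta_X$ gives $\bar g\circ Rh=\mathrm{id}$. The map $Rh$ is bijective on states, because $h$ and the units are. So $Rh\circ\bar g$ is the identity on states, and it is the identity by $(*)$. This proves the claim.

For (a), let $p:X\to Y$ be an inflation with a section $s$. Then $\eta_X=\eta_Xsp$ by $(*)$, and the claim applies.

For (b), the projection $P_f\to RX$ is a pullback of $\eta_Y$, so it is bijective on states. Its composite with $q_f$ is $\eta_X$. Thus $q_f$ is bijective on states, and the claim applies again.

For (c), a map of $\mathcal W$ induces bijections on maps into $RX$ and into $RY$. It therefore lifts uniquely against $Rf$, and hence against its pullback $\pi_f$. ∎

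Applying Lemma 2(c) to $q_f$ gives a second functorial factorization of $f$:
$$X\xrightarrow{\ j_f\ }N(q_f)\longrightarrow P_f\xrightarrow{\ \pi_f\ }Y.\tag{2}$$
By Lemma 4 and two-out-of-three, $j_f\in\mathcal C\cap\mathcal W$. By Lemmas 2(b) and 4(c), the composite $N(q_f)\to Y$ has the RLP against $\mathcal C\cap\mathcal W$.

Let $J_k$ be the set of maps $j_g$, where $g$ ranges, up to isomorphism, over the maps between finite cubical systems.

**Proposition 5.** *For $f:X\to Y$, the following are equivalent.*

1. *The map $q_f:X\to RX\times_{RY}Y$ is an inflation.*
2. *$f$ has the RLP against $\mathcal C\cap\mathcal W$.*
3. *$f$ has the RLP against $J_k$.*

*Proof.* Lemmas 2(b) and 4(c) give $1\Rightarrow2$, and $2\Rightarrow3$ is clear.

Assume 3. The map $f$ is the directed colimit of its restrictions $g:A\to B$ to finite cubical subsystems $A\subset X$ and $B\subset Y$. Both $R$ and pullbacks commute with directed colimits, so $q_f=\operatorname{colim}q_g$.

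Let $e_g$ be the composite $N(q_g)\to P_g\to P_f$. By 3, there is a map $\ell_g:N(q_g)\to X$ such that $\ell_gj_g$ is the inclusion of $A$ and $f\ell_g=\pi_fe_g$. The maps $q_f\ell_g$ and $e_g$ solve the same lifting problem of $j_g$ against $\pi_f$. Lemma 4(c) therefore gives
$$q_f\ell_g=e_g.$$
We now check that $q_f$ is an inflation, using that each $N(q_g)\to P_g$ is one.

- Every state or action of $P_f$ comes from some $P_g$, hence from $N(q_g)$. Applying $\ell_g$ gives a preimage in $X$.
- Suppose two states of $X$ have the same image in $P_f$. For large $g$ they lie in $A$ and have the same image in $P_g$, hence in $N(q_g)$. Applying $\ell_g$ shows that they are equal.
- Suppose $q_f$ sends a triple $(\alpha,t,\beta)$ to a transition. For large $g$ its states and actions lie in $A$, and $q_g$ sends it to a transition. Then so does $j_g$. Applying $\ell_g$ shows that it is a transition of $X$. ∎

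**Proof of Theorem (a).** Define the fibrations by the equivalent conditions of Proposition 5.

Inflations are fibrations and belong to $\mathcal W$. Conversely, let $f$ be a fibration in $\mathcal W$. Then $Rf$ is invertible, hence so is $\pi_f$, and $f=\pi_fq_f$ is an inflation. So **the trivial fibrations are exactly the inflations.**

The lifting axioms are now Lemma 2(b) and condition 2. The factorization axioms are Lemma 2(c) and (2). All three classes are closed under retracts, and $\mathcal W$ satisfies two-out-of-three. We therefore have a model structure. Every object is cofibrant, and the structure is left proper because $\mathcal W$ is closed under pushouts.

By Proposition 5, $J_k$ is a set of generating trivial cofibrations. For $k=3$ we have $q_f=f$, so the same proposition says that the inflations are the maps with the RLP against $J_3$. Hence $J_3$ is a set of generating cofibrations for all three structures. They are combinatorial by Lemma 1(d).

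Finally, $R$ inverts $\mathcal W$, restricts to the identity of $\mathcal A_k$ up to isomorphism, and has its unit in $\mathcal W$. Thus $R$ and the inclusion induce inverse equivalences between $\operatorname{Ho}\mathcal M_k$ and $\mathcal A_k$. ∎

## 5. Minimality and localizations

By part (a), each $\mathcal W_k$ is a localizer, and clearly $\mathcal W_1\subset\mathcal W_2\subset\mathcal W_3$. We use three formal remarks.

**(L1)** A localizer contains all inflations, including the isomorphisms. It contains their sections by two-out-of-three, and these sections are cofibrations.

**(L2)** A localizer containing every unit $X\to R_kX$ contains $\mathcal W_k$. This is two-out-of-three applied to $\eta_Yf=(R_kf)\eta_X$.

**(L3)** If $i\le k$ and $\mathcal W_k$ is the smallest localizer containing a class $\mathcal E$, then $\mathcal M_k$ is the Bousfield localization of $\mathcal M_i$ at $\mathcal E$.

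To see (L3), note first that the identity $\mathcal M_i\to\mathcal M_k$ is left Quillen. Let $\Phi:\mathcal M_i\to\mathcal N$ be a left Quillen functor sending $\mathcal E$ to weak equivalences. It preserves colimits and cofibrations. It also preserves weak equivalences, since all objects are cofibrant. So the maps that $\Phi$ sends to weak equivalences form a localizer containing $\mathcal E$, and hence containing $\mathcal W_k$. Thus $\Phi$ is left Quillen on $\mathcal M_k$.

**Proof of Theorem (b).** Let $\mathcal V$ be a localizer. The unit $X\to X^\sharp\to R_1X$ is a transfinite composite of moves followed by an inflation. By (L2), it suffices to show that every move lies in $\mathcal C\cap\mathcal V$.

Let $u\neq v$ have label $x$, with edges $\alpha\xrightarrow{u}\beta$ and $\alpha\xrightarrow{v}\beta$ in $X$. As in Lemma 3, let $D$ be the inflation of $X$ with an extra copy $w$ of $u$. The inclusion $X\to D$ lies in $\mathcal V$ by (L1).

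Take the inflation of $C_1[x]$ that doubles its action. Push out one of its sections along the map $C_1[x]\to X$ given by $\alpha\xrightarrow{u}\beta$. This gives a map $X\to E$ in $\mathcal V$, which adjoins an action $w$ and an edge $\alpha\xrightarrow{w}\beta$.

The map $E\to D$ that fixes $X$ and $w$ is bijective on states and actions. By two-out-of-three, it lies in $\mathcal C\cap\mathcal V$. Since $\alpha\xrightarrow{v}\beta$ is an edge of $X$, there is also a retraction $E\to X$ with $w\mapsto v$. By Lemma 1(c), the square
$$
\begin{array}{ccc}
E&\xrightarrow{\ w\mapsto v\ }&X\\
\downarrow&&\downarrow\\
D&\xrightarrow{\ w\mapsto v\ }&X[v/u]
\end{array}
$$
is a pushout. Hence the move lies in $\mathcal C\cap\mathcal V$. ∎

**Proof of Theorem (c).** Formula (1) shows that $\mathcal S\subset\mathcal W_2$. Let $\mathcal V$ be any localizer containing $\mathcal S$. Factor $p_x$ as
$$C_1[x]\sqcup C_1[x]\xrightarrow{\ c_x\ }K_x\longrightarrow{\uparrow}x{\uparrow},$$
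where $K_x$ has the same states and actions as the source, and both actions occur on both edges. The second map is an inflation, so $c_x\in\mathcal C\cap\mathcal V$.

Given two actions of $X$ with label $x$, choose an edge for each by (U). Pushing out $c_x$ along these edges makes the two actions parallel, without changing states or actions. Do this successively for all pairs of equally labelled actions. We obtain a map $X\to X'$ in $\mathcal V$ such that equally labelled actions of $X'$ are parallel. Consequently $R_1X'\in\mathcal A_2$.

By (b), the composite $\theta:X\to X'\to R_1X'$ lies in $\mathcal V$. Its construction does not depend on $\mathcal V$, so it also lies in $\mathcal W_2$. Since its target is in $\mathcal A_2$, the map $\theta$ is isomorphic to the unit $X\to R_2X$. By (L2), $\mathcal W_2\subset\mathcal V$. Thus $\mathcal W_2$ is the smallest localizer containing $\mathcal S$.

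In view of (L3), it remains to prove
$$\mathcal S\subset\{f:\operatorname{Cub}f\in\mathcal W_1\}\subset\mathcal W_2.$$

The source and target of $p_x$ each have four $0$-cubes, two $1$-cubes and no other cubes, and $p_x$ matches these bijectively. So $\operatorname{Cub}p_x$ is an isomorphism, which proves the first inclusion.

For the second, consider the canonical map $\operatorname{Cub}X\to X$. Every state of the colimit is represented by a $0$-cube of $X$, so this map is bijective on states. It is surjective on actions and transitions by Lemma 1(b). By (1), it lies in $\mathcal W_2$. Naturality and two-out-of-three now show that $f\in\mathcal W_2$ whenever $\operatorname{Cub}f\in\mathcal W_1\subset\mathcal W_2$. ∎

**Proof of Theorem (d).** There is no map from a state to the empty system. Hence every map $\varnothing\to X$ is $\mathcal P$-open. By two-out-of-three, a localizer containing the $\mathcal P$-open maps contains every map, so it equals $\mathcal W_3$. Apply (L3). ∎

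Thus, with open maps defined as in [G1, 9.1], the last localization makes all cubical systems weakly equivalent.

## 6. Complement: weak systems

Gaucher also constructs a left determined model structure on all weak systems, and shows that the inclusion of $\mathcal M_1$ into it is left Quillen [G1, 5.11, 6.8]. Our proof did not need this, but the same argument recovers it.

Lemma 1(c) and (d) hold for weak systems, using closures of finite sub-presystems. Lemma 2 holds unchanged. Formula (1) defines the reflector $R_2$ onto weak systems with injective labelling. For such targets, $(*)$ holds without (U), since labels determine the map on actions. Section 4 therefore gives a left proper combinatorial model structure on weak systems, with cofibrations the maps injective on actions and weak equivalences the maps inverted by $R_2$.

To see that it is left determined, allow moves for all pairs $u\ne v$ with the same label. The construction of Lemma 3 then produces $R_2X$. In the proof of (b), replace $C_1[x]$ by the weak system with no states and one action labelled $x$. Then $E$ is $X$ with an unused action $w$ adjoined, the retraction $w\mapsto v$ exists, and the same pushout square applies.

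Finally, by Lemma 1, taking the union of subcubes is right adjoint to the inclusion of $\mathbf{CTS}$. The inclusion preserves cofibrations, and it preserves weak equivalences because $\mathcal W_1\subset\mathcal W_2$. It is therefore left Quillen.

## References

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[BF] A. K. Bousfield and E. M. Friedlander, Homotopy theory of Γ-spaces, spectra, and bisimplicial sets, *Lecture Notes in Math.* 658 (1978), 80–130.

[CHK] C. Cassidy, M. Hébert and G. M. Kelly, Reflective subcategories, localizations and factorization systems, *J. Austral. Math. Soc. Ser. A* 38 (1985), 287–329.

[G1] P. Gaucher, Towards a homotopy theory of higher dimensional transition systems, *Theory Appl. Categ.* 25 (2011), 295–341; arXiv:1011.0918.

[G2] P. Gaucher, Erratum to "Towards a homotopy theory of higher dimensional transition systems", *Theory Appl. Categ.* 29 (2014), 17–20.

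[G3] P. Gaucher, Homotopy theory of labelled symmetric precubical sets, *New York J. Math.* 20 (2014), 93–131.

[G4] P. Gaucher, The geometry of cubical and regular transition systems, arXiv:1405.5184.

[G5] P. Gaucher, Left determined model categories, arXiv:1507.02128.

[He] S. Henry, Minimal model structures, arXiv:2011.13408.

[Ho] M. Hovey, *Model Categories*, American Mathematical Society, 1999.

[O] M. Olschok, Left determined model structures for locally presentable categories, arXiv:0901.1627.

[Sa] A. Salch, The Bousfield localizations and colocalizations of the discrete model structure, arXiv:1501.00508.
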